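\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\centerline{\large\textbf{Myopic Play in Strategic Observational Learning: A Short Proof}}
\medskip
\centerline{\footnotesize Claude. Autonomous unpublished manuscript}
\bigskip

\noindent\textbf{Abstract}. Two privately informed players repeatedly choose binary actions and watch each other. Migrow (2023) showed that, with symmetric signals, myopic play is an equilibrium however patient they are. We give a short proof. After a change of sign, myopic play is a bisection search for the larger of two numbers, and no strategy can make the search run faster. Myopic play therefore maximizes the expected payoff of each date separately. One argument covers both of Migrow's rules for off-path beliefs. We also determine optimal behavior after a player's own deviations.

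\section{Introduction}

People who face the same decision many times learn from each other's choices, and each choice affects what the others do next. A patient person may then want to act against her own opinion, in order to provoke a more informative response.

When is this worthwhile? The main result of Migrow (2023, Theorem 1) describes a setting where it is not. Two players each see one signal of a real state and repeatedly bet on its sign. If the signal structure is symmetric, myopic play is an equilibrium for all discount factors. This holds whether a surprised player ignores the surprise or resets her beliefs to accommodate it.

In this paper we give a simpler proof of that theorem. To see the idea, reverse the sign of one player's signal and actions. Each player now holds a number and wants to guess whether it is the larger of the two. Under myopic play the players split a common interval, report which part they are in, and repeat until their reports differ.

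Now fix a player and a date $n$. The first $n$ splits leave an interval around her number. If the opponent's number is outside that interval, myopic play has found the right answer by date $n$. If it is inside, nothing she does can reveal more about it by date $n$. So no strategy earns more at that date. We never have to weigh a present loss against a future gain, locate a first deviation, or follow what a deviator does next.

One point in the statement needs care. Under belief reset, a player who has \emph{already} deviated may prefer a non-myopic move that restarts the search. The original proof examines deviations from on-path histories, where this does not arise. We construct a complete equilibrium under each belief rule, and show by example that the exception cannot be removed.

\medskip
\noindent\textbf{Related Literature}. The model, the theorem and the two belief rules are from Migrow (2023), who credits Debraj Ray with joint work on the project. So are the facts that belief sets are mirror images while the players disagree, that agreement settles the right action, and that a reset only postpones learning. Migrow develops general properties of myopic play and refines them in three steps. The proof then follows a first deviation through cases that depend on the opponent's move and the belief rule. We replace this by a single bound that holds for all strategies, and we prove everything that we use. We know of no other proof of the theorem.

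Repeated announcements by non-strategic Bayesians go back to Geanakoplos and Polemarchakis (1982) and Sebenius and Geanakoplos (1983). Rosenberg, Solan and Vieille (2009), Mossel, Sly and Tamuz (2015) and Huang, Strack and Tamuz (2024) study long-run learning by forward-looking players. Luo and Wolitzky (2026) prove folk theorems for such games. They note that myopic play is an equilibrium if the first actions reveal the signals, which cannot happen here.

Comparing two numbers by exchanging leading digits is folklore in communication complexity. So is the argument that inputs producing the same transcript must receive the same answer; see Kushilevitz and Nisan (1997). Our bound is an argument of this kind.

\section{Model}

Players $a$ and $b$ move simultaneously at dates $0,1,\dots,\bar T$, where $\bar T\le\infty$. Each chooses an action $z_i\in\{-1,+1\}$, which is then publicly observed. A hidden state $x\in\R$ has density $f$ and mean zero.

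\smallskip
\noindent\textit{Payoffs}: Player $i$ earns $z_ix$ at each date and sees no payoff during play. Her discount factor is $\delta_i\in(0,1]$, with $\delta_i<1$ if $\bar T=\infty$.

\smallskip
\noindent\textit{Signals and information}: Before date $0$, player $i$ privately learns her type $s_i$. Given $x$, the two types are independent with full-support density $g(\cdot|x)$. As is needed for payoffs to be defined, $x$ is integrable given either type. Write $E(s,S)$ for the mean of $x$ given that one type equals $s$ and the other lies in $S$. We keep Migrow's monotonicity assumption, together with the existence of thresholds that the source takes as part of the model:

\smallskip
[E.1] If $S$ is a point or an interval, $E(\cdot,S)$ is increasing and has a unique zero.

\smallskip
\noindent\textit{Symmetry}: Throughout, $f(x)=f(-x)$ and $g(s|x)=g(-s|-x)$.

\section{Strategies and Beliefs}

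\subsection{Strategies} A strategy assigns an action to each type and public history. A player acts \emph{myopically} if she maximizes her current expected payoff. Mixed strategies yield averages of pure-strategy payoffs, so we need only consider pure deviations.

\subsection{Beliefs} At each history each player has a \emph{belief set}, consisting of the types that her opponent thinks she may have. The opponent's belief is the prior conditioned on this set and on the opponent's own type. Both sets start at $\R$.

An action is \emph{expected} if it is prescribed to a positive measure of types in the player's belief set. By Bayes' rule, the set then shrinks to those types. After an unexpected action, one of Migrow's two rules applies.

\smallskip
\textbf{B.1.} \emph{Inertia}. The belief set stays as it is.

\textbf{B.2.} \emph{Reset}. The opponent goes back to the latest date at which the action would have been expected. The new belief set is the one that the action would have produced at that date.

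\subsection{Equilibrium} Strategies and beliefs formed in this way are a \emph{perfect Bayesian equilibrium} if the continuation strategy of every type is optimal at every history.

\section{Myopic Play as Bisection}

Call $u=s_a$ and $v=-s_b$ the players' \emph{numbers}, and call $z_a$ and $-z_b$ their \emph{reports}. Player $a$ earns her report times $x$, and player $b$ earns her report times $-x$. By symmetry, the joint density $f(x)g(u|x)g(-v|x)$ is invariant under $(x,u,v)\mapsto(-x,v,u)$. Hence one function serves both players: $e(u,I)=E(u,-I)$ is the expected payoff from reporting $+1$ with number $u$ against a number in $I$.

The same invariance gives $e(u,v)=-e(v,u)$, so $e(v,v)=0$. By [E.1],
\begin{equation}\label{sign}
\sgn e(u,v)=\sgn(u-v).
\end{equation}
We call the report $\sgn(u-v)$ \emph{correct} for $a$. It is what she would choose if she knew both numbers.

For a nondegenerate interval $I$, let $m(I)$ be the zero of $e(\cdot,I)$. Since $e(u,I)$ is an average of $e(u,v)$ over $v\in I$, (\ref{sign}) puts $m(I)$ in the interior of $I$. It divides $I$ into two nondegenerate \emph{halves},
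\[
I^-=I\cap(-\infty,m(I)],\qquad I^+=I\cap(m(I),\infty).
\]
Against a number believed to be in $I$, a myopic player reports $+1$ if her own number exceeds $m(I)$, and $-1$ otherwise. (This fixes the choice of the indifferent type.) Let $A$ and $B$ denote the belief sets for $u$ and $v$.

\begin{obs}\label{obs}
Suppose that types who lie in their own belief set act myopically. Under (B.1) or (B.2), the following hold at every history.

(i) There is a nondegenerate interval $I$, the \emph{current interval}, such that $A$ and $B$ either both equal $I$ or are its two halves.

(ii) Each type in her own belief set reports the half of $I$ that contains her number.

(iii) Reports $(\alpha,\beta)$ lead to the belief sets $(I^\alpha,I^\beta)$, except that under (B.1) unequal belief sets never change.
\end{obs}

\begin{proof}
Part (i) holds at date $0$, and (iii) carries it to the next date. So we argue by induction, deriving (ii) and (iii) from (i).

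If $A=B=I$, both players use the threshold $m(I)$, and (ii) and (iii) are immediate. If the sets are the halves of $I$, then (ii) holds because $m(I^-)<m(I)<m(I^+)$. An expected report therefore leaves the reporter's set unchanged, and so does an unexpected one under (B.1). Under (B.2), an unexpected report $\alpha$ is traced back to the date at which the sets were $(I,I)$, or to a later date at which the reporter's set was $I^\alpha$. Either way the new set is $I^\alpha$.
\end{proof}

By (ii) and (iii), a myopic type who is in her belief set stays in it, and that set can only shrink, whatever the opponent does.

\section{Equilibrium}

\begin{theorem}[Migrow]\label{main}
Under symmetry, for every horizon and all discount factors, myopic play is the outcome of a perfect Bayesian equilibrium with beliefs (B.1), and of one with beliefs (B.2).

Under (B.1), the strategies are myopic at every history. Under (B.2), a player is myopic whenever her type is in her belief set, and in particular whenever she has not herself deviated.
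\end{theorem}

\begin{proof}
We prescribe myopic actions everywhere, except in Case 3 below under (B.2). That exception concerns only types outside their own belief set, so Observation \ref{obs} applies. The players' roles are interchangeable, so fix a history and a number $u$ for player $a$. She believes that $v\in B$, and hence that $b$ will always act myopically.

\medskip
\noindent\textbf{Case 1:} $u\notin B$. Since $B$ only shrinks, $u$ stays on one side of it. By (\ref{sign}), every myopic report from now on is correct, so no strategy does better.

\medskip
\noindent\textbf{Case 2:} $u\in B=A$. Let $I_0=B$, and let $I_{k+1}$ be the half of $I_k$ that contains $u$. Fix $n\ge0$. We show that myopic play maximizes $a$'s expected payoff $n$ dates from now. Summing over $n$ then shows that it is optimal.

Under myopic play the belief sets run through $(I_0,I_0),(I_1,I_1),\dots$ for as long as these intervals contain $v$. If $v\notin I_n$, then within $n$ dates $b$'s set becomes a half that excludes $u$. By Case 1, $a$'s report $n$ dates from now is then correct. If $v\in I_n$, then $b$'s set after $n$ dates is $I_n$, and $a$ earns $|e(u,I_n)|$ conditional on this event.

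Now let $a$ use any strategy. She cannot beat a correct report on the event $v\notin I_n$. We claim that \emph{all $v\in I_n$ generate the same history over the next $n$ dates}. Suppose that they do so for $k<n$ dates, and that the current interval is then $I_l$ with $l\le k$. This is true for $k=0$. Player $a$ makes the same next report against all of them. They all lie in $I_n\subseteq I_{l+1}$, so by (ii) they all report that half. By (iii), the next current interval is $I_l$ or $I_{l+1}$. The claim follows by induction.

Thus $a$'s report $n$ dates from now is constant on the event $v\in I_n$, and earns at most $|e(u,I_n)|$ conditional on it. On neither event does she improve on myopic play.

\medskip
\noindent\textbf{Case 3:} $u\in B\ne A$. Here $u\notin A$, so $a$ has deviated before. Myopic play never leads here from Case 1, where $u$ stays outside $B$, or from Case 2, where $u$ stays in $A$.

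Under (B.1), $b$ repeats her report forever. Player $a$ can learn nothing, so myopic play is optimal.

Under (B.2), $b$ repeats her report until $a$ matches it. The sets then become $(B,B)$, and Case 2 applies. So $a$ has only to choose the date at which to match, with ``never'' allowed. A best choice exists: either there are finitely many, or discounting makes the payoff from a distant date converge to the payoff from ``never''. We prescribe the earliest best choice, which is measurable in $u$. She learns nothing while waiting, so this choice remains the earliest best one until it is carried out.
\end{proof}

\subsection*{An Example with Normal Signals}

Let $x$ be normal, and let each signal be $x$ plus independent normal noise with mean zero and a common variance. Then $e(u,v)$ is a positive multiple of $u-v$, and $m(\R)=0$. Put $J=(0,\infty)$ and $m=m(J)$, and consider a number $u\in(0,m)$.

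At date $2$, myopic play gives $a$ the correct report unless $v\in(0,m]$. Could she have told those numbers apart? They all report $+1$ at date $0$. At date $1$ they all report $-1$ if she opened with $+1$, and they all report $+1$ if she opened with $-1$. So neither opening helps, as Case 2 asserts.

The same numbers show why the theorem treats past deviators separately under (B.2).

\begin{proposition}
In the normal example with $\bar T\ge3$ and beliefs (B.2), the profile that is myopic at every history is not sequentially rational at every history.
\end{proposition}

\begin{proof}
Suppose that $u\in(0,m)$ has deviated to $-1$ at date $0$, and that $b$ has reported $+1$. The belief sets at date $1$ are $(-\infty,0]$ and $J$. Myopic play now reports $-1$ forever and earns $|e(u,J)|$ per date. This tends to $0$ as $u\uparrow m$.

Let $a$ instead report $+1$ at date $1$ and act myopically afterwards. Her payoff at date $1$ is $e(u,J)$, which tends to $0$, and her later expected payoffs are nonnegative. The sets are reset to $(J,J)$, so at date $2$ she learns which half of $J$ contains $v$. Her expected payoff at date $3$ is therefore at least
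\[
\Pr(v\in J^+\mid u,\ v\in J)\,|e(u,J^+)|.
\]
By continuity and (\ref{sign}), this has a positive limit as $u\uparrow m$. Hence all $u<m$ close enough to $m$ gain strictly.
\end{proof}

By Case 2, this gain never makes the date-$0$ deviation worthwhile. It matters only once that deviation is sunk.

\section{Conclusions}

Symmetry makes the two players split the same interval at the same point. A player can pause this search, but she cannot speed it up, and myopic play stops it only when she knows the answer. This is why patience plays no role on the equilibrium path.

The argument compares payoffs one date at a time. Under (B.1) it therefore applies unchanged to any summable nonnegative weights on dates, in place of geometric discounting. It does not address the uniqueness results or the asymmetric model in Migrow (2023).

\end{document}
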